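\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TotP}{\mathsf{TotP}}
\newcommand{\SpanL}{\mathsf{SpanL}}
\newcommand{\SpanPS}{\mathsf{SpanPSPACE}}
\newcommand{\sPS}{\mathsf{\#PSPACE}}
\newcommand{\FPS}{\mathsf{FPSPACE}}
\newcommand{\FO}{\mathtt{FO}}
\newcommand{\SO}{\mathtt{SO}}
\newcommand{\LFP}{\mathtt{FO(LFP)}}
\newcommand{\LogSpanL}{\mathtt{R_{fo}\Sigma_{fo}(FO)}}
\newcommand{\LogSpanPS}{\mathtt{R_{so}\Sigma_{so}(SO)}}
\newcommand{\LogPS}{\mathtt{R^r_{so}\Sigma_{so}(SO)}}
\newcommand{\LogTotLFP}{\mathtt{R^r_{so}\Sigma^r_{so}(LFP)}}
\newcommand{\LogTotFO}{\mathtt{R^r_{so}\Sigma^r_{so}(FO)}}
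\newcommand{\A}{\mathcal{A}}
\newcommand{\Expl}{\mathrm{Expl}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\Sum}{\mathsf{\Sigma}}
\newcommand{\nt}[1]{\langle #1\rangle}
\newcommand{\Min}{\mathbf{min}}
\newcommand{\Max}{\mathbf{max}}

\title{Reading Formulae as Grammars: A Short Proof of the\\
Logical Characterisations of $\TotP$ and $\SpanL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achilleos and Chalki (2023) characterised the counting classes $\TotP$,
$\SpanL$, $\SpanPS$, and $\sPS=\FPS$ by quantitative logics with a least
fixed point. We give a shorter proof of all these characterisations, for
the same logics. Each formula is read as a right-linear grammar. For both
logics that capture $\TotP$, one subset construction on this grammar
yields a machine with one path per string, plus a dummy path. Conversely,
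two one-line formulae count the nodes of any polynomial-time decidable
binary tree of polynomial depth.
\end{abstract}

\section{Introduction}

This paper revisits the descriptive complexity of two subclasses of
Valiant's class $\mathsf{\#P}$~\cite{Val}. Functions in $\TotP$~\cite{PZ}
count all paths of a non-deterministic polynomial-time machine, minus one.
Functions in $\SpanL$~\cite{AJ} count the distinct outputs of a
non-deterministic log-space transducer. Arenas, Mu\~noz, and
Riveros~\cite{AMR} asked for logics that capture these classes.

Achilleos and Chalki~\cite{AC} answered the question with logics in which a
formula denotes a set of strings, and its value is the size of that set.
They proved that, over finite ordered structures,
\begin{gather*}
\TotP=\LogTotLFP=\LogTotFO,\qquad \SpanL=\LogSpanL,\\
\SpanPS=\LogSpanPS,\qquad \sPS=\FPS=\LogPS.
\end{gather*}
The case of $\TotP$ is the hardest. Every path of the machine is counted,
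so the machine may neither produce a string twice nor start a branch that
produces nothing. The proof in~\cite{AC} treats the two logics in turn. It
uses computation tableaux for one inclusion, and six algorithms for the
other, which include membership tests and the removal of duplicates.

\medskip\noindent\textbf{Our contribution.}
We prove all the equalities above without using any result of~\cite{AC}.
In Section~\ref{sec:logic}, we show that a formula generates its strings
as a right-linear grammar does. The results on space-bounded classes follow
quickly in Sections~\ref{sec:span} and~\ref{sec:pspace}
(Theorems~\ref{thm:span} and~\ref{thm:pspace}).

Section~\ref{sec:totp}, which is independent of those two sections, treats
both logics for $\TotP$ together (Theorem~\ref{thm:totp}). It rests on two
simplifications. First, our machine chooses the \emph{letters} of a string,
and not the recursive calls that produce it. Duplicates then never arise,
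and neither a membership algorithm nor a normal form for formulae is
needed. Second, our formulae record only the sequence of non-deterministic
choices. Whether that sequence leads to another choice is a decision
problem in $\mathsf{P}$, so the Immerman--Vardi theorem replaces the
tableaux. The results that we import are classical ones on decision
problems, together with Ladner's equality $\sPS=\FPS$, which serves only to
pass between these two classes.

\medskip\noindent\textbf{Related work.}
The logics and the theorems are due to Achilleos and Chalki, who build
on~\cite{AMR} and on the two-step semantics of Gastin and
Monmege~\cite{GM}. We know of no other proof of these theorems. We keep the
overall shape of their formulae and their evaluation procedure for the span
logics, and Lemma~\ref{lem:rules}(c) is a variant of one of their claims.
They also remark, in their conclusions, that the formulae for $\SpanL$
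resemble regular grammars.

The correspondence between least fixed points and grammars goes back to
Ginsburg and Rice~\cite{GR}. Our machine for $\TotP$ combines the subset
construction~\cite{RS}, viewed through derivatives of
languages~\cite{Brz}, with the method of Pagourtzis and Zachos~\cite{PZ} of
branching only into non-empty subproblems. Lemma~\ref{lem:tree} appears in
Bakali's work~\cite[Lemma~1]{Bak}. Capture theorems for decision classes
are also used as black boxes by Badia et al.~\cite{BDNP} for weighted
classes.

\section{Preliminaries}

\subsection{Turing machines and counting classes}

Machines have binary computation trees, and accepting configurations have
no successors. A choice among $m\ge1$ options is made by a binary subtree
with exactly $m$ leaves. For a machine $M$, let $acc_M(x)$ be the number of
its accepting paths on $x$, and let $tot_M(x)$ be the number of all its
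paths minus one. If $M$ is a transducer, $span_M(x)$ is the number of
distinct outputs of its accepting paths.

\begin{definition}
\begin{enumerate}[(a)]
\item $\TotP$ consists of the functions $tot_M$, where $M$ is a
non-deterministic polynomial-time machine (NPTM).
\item $\SpanL$ (resp.\ $\SpanPS$) consists of the functions $span_M$, where
$M$ is a non-deterministic log-space (resp.\ poly-space) transducer.
\item $\sPS$ consists of the functions $acc_M$, where $M$ is a
non-deterministic poly-space machine whose runs all halt. By~\cite{Lad}, it
equals $\FPS$, the class of functions into $\mathbb{N}$ that are computable
in polynomial work space.
\end{enumerate}
\end{definition}

As in~\cite{AC}, span functions may take the value $+\infty$.
Remark~\ref{rem:clock} covers clocked transducers.

\subsection{Logics}

Throughout, $\A$ is a finite ordered relational structure with universe $A$
of size $n$, and $\enc(\A)$ is its standard encoding. We assume $n\ge2$
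until Remark~\ref{rem:one}. The least and greatest elements are $\min$ and
$\max$, and $\Min$ and $\Max$ are the corresponding constant tuples. The
lexicographic order, which is first-order definable, identifies $A^k$ with
$\{0,\dots,n^k-1\}$.

A fixed formula of $\FO$, $\LFP$, or $\SO$ can be evaluated in logarithmic
space, polynomial time, or polynomial space, respectively. We use the
following classical converses; see also~\cite{EF}.

\begin{proposition}\label{prop:classical}
Let $K$ be a property of finite ordered structures with $n\ge2$.
\begin{enumerate}[(a)]
\item \textup{(Fagin~\cite{Fag})} If $K\in\mathsf{NP}$, then $K$ is definable
in existential $\SO$.
\item \textup{(Immerman~\cite{Imm86}, Vardi~\cite{Var}; the normal form is
from~\cite{Imm86})} If $K\in\mathsf{P}$, there are $\FO$ formulae
$\theta(Z,\vec z)$ and $\gamma(Z)$, positive in $Z$, such that $\A\in K$ iff
$\A\models\gamma(Z^\infty)$. Here $Z^\infty$ is the union of the increasing
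stages $Z^0=\emptyset$ and
$Z^{j+1}=\{\vec c\mid\A\models\theta(Z^j,\vec c)\}$.
\item \textup{(Immerman~\cite{Imm87})} If $K\in\mathsf{NL}$, there is an
$\FO$ formula $\eta(\vec u,\vec u')$ such that $\A\in K$ iff the directed
graph that $\eta$ defines on tuples has a path from $\Max$ to $\Min$.
\end{enumerate}
\end{proposition}

If the input to $K$ includes additional elements or relations, they appear
as free variables of these formulae.

\section{The quantitative logic and its grammars}\label{sec:logic}

\subsection{Syntax and semantics}

The definitions in this subsection are those of~\cite{AC}. Given a logic
$\Lambda$, the \emph{quantitative formulae} over $\Lambda$ are
\[
\alpha::= x\mid X\mid\varphi\mid\alpha+\alpha\mid\alpha\cdot\alpha\mid
\Sum y.\alpha\mid\Sum Y.\alpha\qquad(\varphi\in\Lambda).
\]
A formula is \emph{$x$-free} (resp.\ \emph{$X$-free}) if it is built without
the first (resp.\ second) clause. Given $\A$ and first- and second-order
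assignments $v$ and $V$, a formula denotes a set $\Expl[\alpha]$ of strings,
whose letters are elements and relations:
\begin{itemize}
\item $\Expl[x]=\{v(x)\}$ and $\Expl[X]=\{V(X)\}$;
\item $\Expl[\varphi]$ is $\{\varepsilon\}$ if $\varphi$ holds, and
$\emptyset$ otherwise;
\item $+$ is union, and $\cdot$ is concatenation $\circ$ of sets of strings;
\item $\Sum y$ and $\Sum Y$ are unions over all values of the variable.
\end{itemize}

A recursive formula is $[\lfp_f\beta](\vec x)$ or $[\lfp_f\beta](X)$, where
$\beta$ may also contain atoms $f(\vec y)$ or $f(Y)$, respectively. We call
the possible arguments of $f$ \emph{states}; they are the tuples, or the
relations, of a fixed arity. Fix $\A,v,V$. If $h$ maps states to sets of
strings, let $T_\beta(h)(q)$ be $\Expl[\beta]$ with $f$ interpreted as $h$
and with $\vec x$ (resp.\ $X$) set to $q$. Let
\[
h_0(q)=\emptyset,\qquad h_{i+1}=T_\beta(h_i),\qquad
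L(q)=\textstyle\bigcup_i h_i(q).
\]
The \emph{value} of the recursive formula is $|L(q_0)|$, where the initial
state $q_0$ is $v(\vec x)$ (resp.\ $V(X)$).

\begin{definition}
A logic \emph{captures} a class $\mathsf{C}$ over finite ordered structures
if, for every vocabulary, the following hold.
\begin{enumerate}
\item For each $g\in\mathsf{C}$, some formula has value $g(\enc(\A))$ on
every $\A$, with initial state $\Min$ (resp.\ $\emptyset$).
\item For each formula, the function that maps $\enc(\A,v,V)$ to its value,
and other strings to $0$, is in $\mathsf{C}$.
\end{enumerate}
We write the two conditions as inclusions between the class and the logic.
\end{definition}

In~\cite{AC}, condition~1 allows a first-order definable initial state. Ours
is a special case, so the condition is at least as strong.

\subsection{The grammar of a formula}

Call $\beta$ \emph{right-linear} if $f$ never occurs in the left factor of a
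product. All five logics in this paper have this property. Let $|\beta|$ be
the number of atoms of $\beta$.

Introduce a new letter $\nt{q}$, a \emph{non-terminal}, for each state $q$.
Evaluate $\beta$ once, letting $f$ print the name of its argument:
\[
P(q):=T_\beta(h^*)(q),\qquad\text{where } h^*(p)=\{\nt{p}\}.
\]
If $\beta$ is right-linear, then by induction each member of $P(q)$ is a
\emph{form}, that is, a string $s$ or $s\nt{p}$ where $s$ is terminal.
Moreover, $|s|\le|\beta|$. The \emph{grammar of $\beta$} has the rules
$\nt{q}\to t$ for $t\in P(q)$.

\begin{lemma}\label{lem:grammar}
Let $\beta$ be right-linear, and let $N$ be the number of states.
\begin{enumerate}[(a)]
\item $L(q)$ is the set of terminal strings derivable from $\nt{q}$.
\item If $L(q)$ is finite, each of its strings has a derivation with at most
$N$ steps. Hence $L(q)$ is infinite iff it has a string longer than
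$N|\beta|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a set $U$ of forms, let $U[h]$ result from replacing each $s\nt{p}$
by all strings in $\{s\}\circ h(p)$. This operation commutes with unions,
and with concatenation on the left by a set of terminal strings. Induction
on subformulae gives $T_\beta(h)(q)=P(q)[h]$. By induction on $i$, the set
$h_i(q)$ consists of the terminal strings derivable in at most $i$ steps.

(b) Suppose that a shortest derivation of a string repeats a non-terminal.
The part between the two occurrences produces a letter, since otherwise it
could be removed. Repeating that part yields infinitely many strings. For
the last claim, note that each step produces at most $|\beta|$ letters, and
that the alphabet is finite.
\end{proof}

\section{Logics that capture the span classes}\label{sec:span}

\subsection{The logics $\LogSpanL$ and $\LogSpanPS$}

\begin{definition}[\cite{AC}]
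The formulae of $\LogSpanL$ are $[\lfp_f\beta](\vec x)$, where
\[
\beta::=\alpha\mid f(\vec y)\mid\beta+\beta\mid\alpha\cdot\beta\mid
\Sum y.\beta
\]
and $\alpha$ is an $X$-free formula over $\FO$ with no second-order sums.
The formulae of $\LogSpanPS$ are $[\lfp_f\beta](X)$, where
\[
\beta::=\alpha\mid f(Y)\mid\beta+\beta\mid\alpha\cdot\beta\mid
\Sum y.\beta\mid\Sum Y.\beta
\]
and $\alpha$ is an $X$-free formula over $\SO$.
\end{definition}

\subsection{The two logics capture $\SpanL$ and $\SpanPS$}

\begin{proposition}\label{prop:span1}
$\SpanL\subseteq\LogSpanL$ and $\SpanPS\subseteq\LogSpanPS$.
\end{proposition}
\begin{proof}
Let $M$ be a transducer. We may assume that each configuration records the
bit, if any, that the last transition printed. We may also assume that
there is one accepting configuration, which is not the initial one and is
entered without printing. We represent the bits $0,1$ by $\min,\max$.

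Suppose that $M$ uses polynomial space. Code its configurations by relations
of a sufficiently large arity, with $\emptyset$ for the initial one. By
Proposition~\ref{prop:classical}(a), there are $\SO$ formulae
$\mathsf{Acc}(X)$, $\mathsf{Next}(X,Y)$, $\mathsf{Silent}(Y)$, and
$\mathsf{Bit}(Y,y)$, which say that $X$ is accepting, that $Y$ follows $X$,
that $Y$ records no bit, and that $Y$ records $y$. Take $\beta$ to be
\[
\mathsf{Acc}(X)+\Sum Y.\,\mathsf{Next}(X,Y)\cdot
\big(\mathsf{Silent}(Y)+\Sum y.\,\mathsf{Bit}(Y,y)\cdot y\big)\cdot f(Y).
\]
Its terminating derivations from $\nt{\emptyset}$ are the accepting runs of
$M$, and each derives the output of its run.

Suppose that $M$ uses logarithmic space. Code its configurations by tuples
$\vec c$, with $\Min$ for the initial one and $\Max$ for the accepting one.
Reserve two coordinates so that $c_1\ne c_2$ iff a bit is recorded, in which
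case $c_1$ is that bit. Then
$\mathsf{out}(\vec y):=(y_1=y_2)+(y_1\ne y_2)\cdot y_1$ produces the recorded
output. The relation ``$\vec y$ follows $\vec x$'' is decidable in
logarithmic space, so Proposition~\ref{prop:classical}(c) gives a formula
$\eta(\vec x,\vec y,\vec u,\vec u')$ for it. With states
$(\vec x,\vec y,\vec u)$, take $\beta$ to be
\begin{align*}
&\big(\Sum\vec u'.\,\eta(\vec x,\vec y,\vec u,\vec u')\cdot
f(\vec x,\vec y,\vec u')\big)\\
&\quad+(\vec u=\Min)\cdot\big((\vec y=\Max)+\Sum\vec y'.\Sum\vec u'.\,
(\vec u'=\Max)\cdot\mathsf{out}(\vec y')\cdot f(\vec y,\vec y',\vec u')\big).
\end{align*}
The first summand produces no letters and changes only $\vec u$. It can lead
from $(\vec c,\vec d,\Max)$ to $(\vec c,\vec d,\Min)$ iff $\vec d$ follows
$\vec c$. Only in a state $(\vec c,\vec d,\Min)$ does the second summand
apply. It either stops, if $\vec d$ is accepting, or guesses $\vec d'$,
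produces its output, and moves to $(\vec d,\vec d',\Max)$. So a derivation
can terminate only after verifying every transition that it has guessed.
Therefore, the strings derived from $\nt{\Min}$ are exactly the outputs of
the accepting runs.

In both cases, Lemma~\ref{lem:grammar}(a) shows that the value is
$span_M(\enc(\A))$.
\end{proof}

\begin{proposition}\label{prop:span2}
$\LogSpanL\subseteq\SpanL$ and $\LogSpanPS\subseteq\SpanPS$.
\end{proposition}
\begin{proof}
A transducer guesses a derivation by making passes through $\beta$. At $+$
it chooses a summand, at $\Sum$ it guesses a value, and at a product it
processes the factors from left to right. At $\varphi$ it rejects if
$\varphi$ is false, and at $x$ it prints a fixed-length code of the value of
$x$. At $f$ it starts a new pass, with the argument as the current state. It
accepts when a pass ends without meeting $f$.

A pass from state $q$ can select exactly the members of $P(q)$. By
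Lemma~\ref{lem:grammar}(a), the outputs are the codes of the strings in
$L(q_0)$. By right-linearity, no work is pending when $f$ is met, so only a
constant number of variable values is stored. Together with the evaluation
of each $\varphi$, this takes logarithmic space for the first logic and
polynomial space for the second.
\end{proof}

Propositions~\ref{prop:span1} and~\ref{prop:span2} give the following.

\begin{theorem}\label{thm:span}
$\LogSpanL=\SpanL$ and $\LogSpanPS=\SpanPS$ over finite ordered structures.
\end{theorem}

\begin{remark}\label{rem:clock}
By Lemma~\ref{lem:grammar}(b), a finite value is unchanged if derivations
are cut off after $N$ steps. This bound is polynomial for the first logic
and exponential for the second. Thus the theorem also holds for clocked
transducers, with finite-valued formulae or with formulae that carry a
counter of recursive calls, as in~\cite{AC}.
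\end{remark}

\section{A logic that captures $\sPS$ and $\FPS$}\label{sec:pspace}

\begin{definition}[\cite{AC}]
The formulae of $\LogPS$ are $[\lfp_f\beta](X)$, where
\[
\beta::=\alpha\mid\Sum Y.\,\varphi(X,Y)\cdot Y\cdot f(Y)\mid\alpha+\beta,
\]
$\varphi\in\SO$, and $\alpha$ is an $x$-free formula over $\SO$.
\end{definition}

\begin{theorem}\label{thm:pspace}
$\LogPS=\sPS=\FPS$ over finite ordered structures, where, as in~\cite{AC},
infinite values are detected in polynomial space and reported by a special
symbol.
\end{theorem}
\begin{proof}
Let $M$ be a poly-space machine whose configurations record the last
non-deterministic choice. With the coding of Proposition~\ref{prop:span1},
the formula $\mathsf{Acc}(X)+\Sum Y.\,\mathsf{Next}(X,Y)\cdot Y\cdot f(Y)$
derives from $\nt{\emptyset}$ exactly the accepting runs, without their
first configuration. Its value is $acc_M(\enc(\A))$.

Conversely, take a formula of the logic with $X$ of arity $k$. If it has no
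recursive summand, let $\varphi$ be false. Let $E(B)$ be the set of terminal
strings in $P(B)$. Membership in $E(B)$ is decidable in polynomial space, by
trying all values at each $\Sum$ and all splittings at each product. Given
$B_0B_1\cdots B_m$, call position $j$ \emph{reached} if $B_0,\dots,B_j$ are
states and $\varphi(B_{i-1},B_i)$ holds for $1\le i\le j$. By
Lemma~\ref{lem:grammar}(a),
\[
B_1\cdots B_m\in L(B_0)\iff
B_{j+1}\cdots B_m\in E(B_j)\text{ for some reached } j\ge m-|\beta|.
\]
A deterministic left-to-right scan decides this in polynomial space. It
stores the last $|\beta|+1$ letters, and whether each position is reached.

Let $D=2^{n^k}|\beta|$. Guess a string of length at most $D$ letter by
letter, each string on one path, and run the scan on it. By
Lemma~\ref{lem:grammar}(b), this machine has $|L(B_0)|$ accepting paths
whenever $L(B_0)$ is finite. By the same lemma, $L(B_0)$ is infinite iff the
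scan accepts a string longer than $D$. This can be tested by guessing the
string with a length counter that stops at $D+1$, and hence
deterministically in polynomial space by Savitch's theorem~\cite{Sav}.
Finally, $\sPS=\FPS$ by~\cite{Lad}.
\end{proof}

\section{Two logics that capture $\TotP$}\label{sec:totp}

\subsection{The logics $\LogTotLFP$ and $\LogTotFO$}

Let $\chi$ be a formula in which $Y$ does not occur. The formula
$\forall\vec y\,(Y(\vec y)\leftrightarrow\chi)$ \emph{syntactically defines}
$Y$, and the formula
\[
\forall\vec y\,\big(Y(\vec y)\leftrightarrow X(\vec y)\vee\chi\big)\wedge
\exists\vec y\,\big(\neg X(\vec y)\wedge Y(\vec y)\big)
\]
\emph{strictly extends} $X$ to $Y$. In either case, at most one value of $Y$
satisfies the formula. For such a formula $\psi$, we write
$(Y:=\psi)\cdot\delta$ for $\Sum Y.\,\psi\cdot\delta$, and
$(\underline Y:=\psi)\cdot\delta$ for $\Sum Y.\,\psi\cdot Y\cdot\delta$.

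\begin{definition}[\cite{AC}]
Let $\alpha$ range over the $x$-free formulae over $\Lambda$ in which every
second-order sum is $(Y:=\psi)\cdot\alpha'$ for some $\psi$ that
syntactically defines $Y$. Below, $\varphi,\psi,\psi_i\in\Lambda$, and
$\psi,\psi_i$ strictly extend $X$ to $Y$. Both logics consist of formulae
$[\lfp_f\beta](X)$.
\begin{enumerate}[(a)]
\item For $\LogTotLFP$, we have $\Lambda=\LFP$ and
\[
\beta::=\alpha\ \mid\ \varphi\cdot X\cdot
\Big(\top+\sum_{i=1}^r(Y:=\psi_i)\cdot f(Y)\Big)\ \mid\ \alpha+\beta.
\]
\item For $\LogTotFO$, we have $\Lambda=\FO$ and
\[
\beta::=\alpha\mid(\underline Y:=\psi)\cdot f(Y)\mid\alpha+\beta\mid
\varphi\cdot\beta\mid\beta+\beta+\top\mid
\varphi\cdot\beta+\neg\varphi\cdot\beta.
\]
\end{enumerate}
Different occurrences of $\beta$ may stand for different formulae.
\end{definition}

\subsection{Both logics express every $\TotP$ function}

\begin{lemma}\label{lem:tree}
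For every $g\in\TotP$, there are $k\in\mathbb{N}$ and prefix-closed sets
$T_\A$ of binary words of length at most $n^k-2$, such that
$|T_\A|=g(\enc(\A))$ and $w\in T_\A$ is decidable in polynomial time from
$\A$ and $w$.
\end{lemma}
\begin{proof}
Let $g=tot_M$. Put $w$ in $T_\A$ if $M$, on input $\enc(\A)$, makes the
choices $w$ and then reaches another choice. Simulating $M$ decides this,
and the running time of $M$ bounds $|w|$. The words of $T_\A$ name the
branching nodes of a binary tree, whose number is one less than the number
of leaves.
\end{proof}

\begin{proposition}\label{prop:totp1}
$\TotP\subseteq\LogTotLFP$ and $\TotP\subseteq\LogTotFO$.
\end{proposition}
\begin{proof}
Take $k$ and $T_\A$ from Lemma~\ref{lem:tree}. Code a word $w$ with
$|w|<n^k$ by $W_0,W_1\subseteq A^k$, where $W_b$ is the set of positions,
counted from $0$, that carry $b$. Then $|w|$ is first-order definable, as
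the least tuple outside $W_0\cup W_1$. Apply
Proposition~\ref{prop:classical}(b) to the property that $W_0,W_1$ code a
word of $T_\A$. We obtain $\theta$ and $\gamma$, with $Z$ of some arity
$\ell$. Since $\gamma$ is positive in $Z$ and the stages increase to a fixed
point,
\begin{equation}\label{eq:stage}
w\in T_\A\iff\gamma\text{ holds at }Z^\infty
\iff\gamma\text{ holds at some stage }Z^j.
\end{equation}

A state may only grow, so we give each word length its own work space. Let
$S\subseteq A^k\times A^\ell$. Its \emph{row} $\vec\imath$ is
$\{\vec z\mid S(\vec\imath,\vec z)\}$, and its \emph{current row} is row
$|w|$. One variable $X$ of arity $2+k+\ell$ holds $W_0$, $W_1$, and $S$, as
the tuples
\[
(\min,\min,\vec\imath,\Min),\qquad(\min,\max,\vec\imath,\Min),\qquad
(\max,\max,\vec\imath,\vec z),
\]
respectively. Adding a first-order definable set to one component, and
requiring that something new is added, is a strict extension of $X$. Define:
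\begin{itemize}
\item $\mathsf{app}_b$, the strict extension that adds $|w|$ to $W_b$;
\item $\mathsf{work}$, the strict extension that adds to the current row all
$\vec z$ that satisfy $\theta$ when $Z$ is read as the current row;
\item $\mathsf{goal}$, the formula $\gamma$ with $Z$ read as the current row;
\item $\mathsf{tree}$, the formula $\gamma$ with $Z$ read as the least fixed
point of $\theta$.
\end{itemize}
The last is in $\LFP$ and the others are in $\FO$. Our two formulae are
\begin{align*}
\beta_1&:=\mathsf{tree}\cdot X\cdot
\Big(\top+\sum_{b=0,1}(Y:=\mathsf{app}_b)\cdot f(Y)\Big),\\
\beta_2&:=\mathsf{goal}\cdot
\Big(\sum_{b=0,1}(\underline Y:=\mathsf{app}_b)\cdot f(Y)+\top\Big)
+\neg\mathsf{goal}\cdot(\underline Y:=\mathsf{work})\cdot f(Y).
\end{align*}

Call a state $B$ \emph{fresh for $w$} if it codes $w$ and all rows from
$|w|$ onwards are empty. We claim that, for either formula and any such $B$,
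\begin{enumerate}[(i)]
\item if $w\notin T_\A$, then $L(B)=\emptyset$;
\item if $w\in T_\A$, then $|L(B)|=1+|L(C_0)|+|L(C_1)|$, where $C_b$ is
fresh for $wb$.
\end{enumerate}

For $\beta_1$, (i) follows from~\eqref{eq:stage}. If $w\in T_\A$, then
$L(B)=\{B\}\circ(\{\varepsilon\}\cup L(C_0)\cup L(C_1))$, where $C_b$
results from $B$ by $\mathsf{app}_b$. Every string of $L(C_b)$ starts with
$C_b$, and $C_0\ne C_1$. So the union is disjoint, and (ii) holds.

For $\beta_2$, as long as $\mathsf{goal}$ is false, the only possible rule
is the one given by $\mathsf{work}$. It advances the current row, initially
$Z^0$, to the next stage. If $w\notin T_\A$, then $\mathsf{goal}$ never holds,
by~\eqref{eq:stage}, and no derivation terminates. If $w\in T_\A$, the stages
increase strictly up to the first one at which $\gamma$ holds, for otherwise
$\gamma$ would fail at the fixed point. These forced steps produce a single
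string $s$ and end in a state $B'$. Thus
\[
L(B)=\{s\}\circ\big(\{\varepsilon\}\cup(\{C_0\}\circ L(C_0))\cup
(\{C_1\}\circ L(C_1))\big),
\]
where $C_b$ results from $B'$ by $\mathsf{app}_b$. The union is disjoint.
Only row $|w|$ has changed, so $C_b$ is fresh for $wb$. This proves the
claim.

By downward induction on $|w|$, (i) and (ii) show that $|L(B)|$ is the
number of words of $T_\A$ with prefix $w$. The state $\emptyset$ is fresh
for $\varepsilon$, so $|L(\emptyset)|=|T_\A|=g(\enc(\A))$.
\end{proof}

\subsection{Both logics capture $\TotP$ over finite ordered structures}

Fix a formula $[\lfp_f\beta](X)$ of either logic, and let $k$ now denote the
arity of $X$. We need three properties of its grammar.

\begin{lemma}\label{lem:rules}
There is a constant $r$, depending only on $\beta$, such that:
\begin{enumerate}[(a)]
\item $P(B)$ can be listed in polynomial time.
\item Each member of $P(B)$ is terminal, or is $a\nt{C}$ for a single letter
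$a$ and some $C\supsetneq B$. For each $a$, at most $r$ forms $a\nt{C}$ occur
in $\bigcup_B P(B)$.
\item $P(B)$ contains a terminal string or has at most one member.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Evaluate the fixed formula $\beta$ recursively. An atom is evaluated in
polynomial time. A sum or a product combines two lists of polynomial size,
and $\Sum y$ combines $n$ lists. At $\Sum Y$ there is at most one candidate
for $Y$, which is computed by testing $\chi$ on every tuple.

(b) In the first logic, $a=B$ and $C$ is the strict extension of $a$ by one
of $\psi_1,\dots,\psi_r$. In the second, $C$ is a strict extension of $B$ and
$a=C$, so $r=1$ suffices.

(c) In the first logic, a form $B\nt{C}$ is always accompanied by the
terminal string $B$, because of $\top$. For the second, use induction on
$\beta$. A formula $\alpha$ yields only terminal strings, and
$(\underline Y:=\psi)\cdot f(Y)$ yields at most one form. A formula
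$\beta'+\beta''+\top$ yields $\varepsilon$. A formula $\alpha+\beta'$ yields
a terminal string or the same set as $\beta'$. Finally, $\varphi\cdot\beta'$
and $\varphi\cdot\beta'+\neg\varphi\cdot\beta''$ yield the empty set, or the
same set as $\beta'$ or $\beta''$.
\end{proof}

\begin{proposition}\label{prop:totp2}
$\LogTotLFP\subseteq\TotP$ and $\LogTotFO\subseteq\TotP$.
\end{proposition}
\begin{proof}
Call a form \emph{live} if it derives a terminal string. Liveness is
decidable in polynomial time. Indeed, a terminal string is live, and
$s\nt{C}$ is live iff $\nt{C}$ is. By Lemma~\ref{lem:rules}(c), either $P(C)$
contains a terminal string and $\nt{C}$ is live, or $P(C)$ is empty and
$\nt{C}$ is not live, or $P(C)=\{a\nt{C'}\}$ and we continue with $C'$. As
$C'\supsetneq C$, we continue at most $n^k$ times.

Let $B_0=V(X)$. The machine $M$ works as follows.
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
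\begin{enumerate}
\item If $\nt{B_0}$ is not live, halt.
\item Branch in two. Halt on one side, and set $U:=\{\nt{B_0}\}$ on the other.
\item Replace each member of $U$ that is a bare non-terminal $\nt{C}$ by the
live members of $P(C)$.
\item Choose one option. The options are \emph{stop}, if $\varepsilon\in U$,
and each distinct letter $a$ that begins a member of $U$.
\item On \emph{stop}, halt. On $a$, set $U:=\{t\mid at\in U\}$ and go to
step~3.
\end{enumerate}
\end{minipage}}
\end{center}

If $L(B_0)=\emptyset$, then $M$ has one path, as required. Otherwise, let
$u$ be the string of letters chosen so far. We maintain the invariant that
$U$ is a non-empty set of live forms, which together derive exactly
$\{t\mid ut\in L(B_0)\}$. It holds after step~2 by
Lemma~\ref{lem:grammar}(a), and step~3 preserves it. After step~3, each
member of $U$ is $\varepsilon$ or begins with a terminal letter, by
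Lemma~\ref{lem:rules}(b). Hence step~5 preserves the invariant too. Moreover,
\emph{stop} is offered iff $u\in L(B_0)$, and $a$ is offered iff $ua$ is a
prefix of a string of $L(B_0)$. So there is always an option, and the paths
of the loop correspond bijectively to the strings of $L(B_0)$. With the extra
path of step~2, we get $tot_M=|L(B_0)|$.

It remains to bound the time. States increase strictly along a derivation,
so strings of $L(B_0)$ have length at most $n^k+|\beta|$. The number of
rounds is therefore polynomial. After step~3, each member of $U$ is terminal
or has the shape $a\nt{C}$. After step~5, the members that are not terminal
are thus bare non-terminals, and there are at most $r$ of them by
Lemma~\ref{lem:rules}(b). So each round adds at most $r$ lists $P(C)$ to
$U$. By Lemma~\ref{lem:rules}(a), $U$ keeps polynomial size, and $M$ is an
NPTM.
\end{proof}

Propositions~\ref{prop:totp1} and~\ref{prop:totp2} give the main theorem.

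\begin{theorem}\label{thm:totp}
$\LogTotLFP=\LogTotFO=\TotP$ over finite ordered structures.
\end{theorem}

\begin{remark}\label{rem:one}
All three theorems extend to one-element structures. Our machines do not use
$n\ge2$. To adapt our formulae, first make them produce nothing when $n=1$:
conjoin $\min\ne\max$ to $\mathsf{tree}$ in $\beta_1$ and to $\mathsf{Acc}$
and $\mathsf{Next}$, and multiply the other formulae on the left by it. Up to
isomorphism there are finitely many one-element structures, each defined by
an $\FO$ sentence $\xi$. If the required value on such a structure is $m>0$,
add the summand $\xi\cdot(X+X^2+\dots+X^m)$, where powers are repeated
products. In the span logics, use $\xi\cdot\Sum y.(y+y^2+\dots+y^m)$ instead.
If $m=+\infty$, use $\xi\cdot(\top+\Sum y.\,y\cdot f(\cdot))$, with $f$
applied to the current state.
\end{remark}

\section{Conclusions and open questions}

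Once a formula is read as a grammar, the two logics for $\TotP$ differ only
in whether a rule produces the state that it leaves or the state that it
enters. Their restrictions serve three purposes. Strict extension bounds the
length of derivations. Producing a state at each step keeps the subset
construction small. The summand $\top$ makes liveness easy to test.

Proposition~\ref{prop:totp2} uses nothing about a right-linear formula
beyond Lemma~\ref{lem:rules}. For example, the second logic still captures
$\TotP$ when $\FO$ is replaced by $\LFP$. Achilleos and Chalki ask whether a
simpler logic captures $\TotP$. Lemma~\ref{lem:rules} gives a sufficient
condition for a candidate to stay inside the class, and it would be
interesting to find a more natural syntax that guarantees it.

\end{document}
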